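\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{conj}{Conjecture}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm_main}}
\newtheorem*{thmB}{Theorem \ref{thm_strong}}

\def\S{\mathcal{S}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\newcommand{\dg}[1]{\,\begin{tikzpicture}[baseline=-.6ex,scale=.45,thick]#1\end{tikzpicture}\,}
\newcommand{\arr}[2]{\node[rotate=#2,inner sep=0] at (#1) {\scriptsize$\blacktriangleright$};}
\newcommand{\Xo}{\draw(-1,-1)--(1,1);\draw(1,-1)--(.2,-.2);\draw(-.2,.2)--(-1,1);}
\newcommand{\Xu}{\draw(1,-1)--(-1,1);\draw(-1,-1)--(-.2,-.2);\draw(.2,.2)--(1,1);}
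\newcommand{\Vs}{\draw(-1,-1)..controls(-.33,-.33)and(-.33,.33)..(-1,1);
  \draw(1,-1)..controls(.33,-.33)and(.33,.33)..(1,1);}
\newcommand{\Hs}{\draw(-1,-1)..controls(-.33,-.33)and(.33,-.33)..(1,-1);
  \draw(-1,1)..controls(-.33,.33)and(.33,.33)..(1,1);}
\newcommand{\hole}{\draw[thin,fill=gray!40](0,0)circle(.3);}

\begin{document}

\begin{center}
\Large A short proof of finite generation for the Kauffman\\
skein module of Seifert fibered spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be an orientable Seifert fibered space with non-empty boundary, orientable base of genus $g$, and exceptional fibers of orders $q_1,\dots,q_n$. Aranda and Ferguson proved that $(2^{2g+1}-1)\prod(2q_i-1)$ elements suffice to generate the skein module $\S(M,\Q(A))$ over the skein algebra of $\partial M$. We give a short, self-contained proof of their theorem by looking at the eigenvalues of a regular fiber. The proof lowers the bound to $2^{2g}\prod q_i$.
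\end{abstract}

The \textbf{Kauffman bracket skein module} of an oriented 3-manifold $M$ goes back to Przytycki \cite{Prz} and Turaev \cite{Tur}. We take it to be the $\Q(A)$-vector space $\S(M)$ generated by the isotopy classes of framed links in $M$, the empty link included, subject to
\[
\text{(K1): }\dg{\Xo}=A\dg{\Vs}+A^{-1}\dg{\Hs}
\qquad\quad
\text{(K2): }L\cup\dg{\draw(0,0)circle(.6);}=(-A^2-A^{-2})L.
\]
Placing links in a collar of the boundary makes $\S(M)$ a module over the algebra $\S(\partial M)=\S(\partial M\times[0,1])$. Detcherry proposed the following analogue of Witten's finiteness conjecture for closed manifolds.

\begin{conj}[Finiteness conjecture \cite{Det}]\label{conj_finite}
For every compact oriented 3-manifold $M$, the $\S(\partial M)$-module $\S(M)$ is finitely generated.
\end{conj}

We are concerned with the following manifolds. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary circles $\partial_1,\dots,\partial_N$, where $N=n+b$. Given coprime pairs $(q_i,p_i)$ with $q_i\geq1$, fill the torus $\partial_i\times S^1$ of $\Sigma\times S^1$ along the slope $q_i[\partial_i]+p_i[S^1]$ for $i=1,\dots,n$, and call the result $M(g;b,\{(q_i,p_i)\}_{i=1}^n)$. All compact orientable Seifert fibered spaces with orientable base arise in this way. The earlier results closest to ours are these.
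\begin{itemize}
\item Detcherry and Wolff \cite{DW} found a basis of $\S(\Sigma\times S^1)$ for closed $\Sigma$.
\item Building on their reduction of multicurves, Aranda and Ferguson \cite[Theorems 3.10 and 4.1]{AF} proved Conjecture \ref{conj_finite} for the manifolds above with $b\geq1$, using at most $(2^{2g+1}-1)\prod(2q_i-1)$ generators.
\item Jordan and Romaidis \cite{JR} have since proved Conjecture \ref{conj_finite} in general, through a theory of holonomic modules over algebras of $q$-difference operators. Their theorem does not state a number of generators.
\item Belletti and Detcherry \cite{BD} proved that a localization of $\S(M)$ is finite dimensional, and Belletti \cite{Bel} found a short proof with a bound. Localizing discards torsion, so this is a different statement from Conjecture \ref{conj_finite}.
\end{itemize}
Our purpose is to give a short proof of the theorem of Aranda and Ferguson. We obtain it in a sharper form, since $2^{2g}\leq 2^{2g+1}-1$ and $q_i\leq 2q_i-1$.

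\begin{thmA}
Let $M=M(g;b,\{(q_i,p_i)\}_{i=1}^n)$ with $b\geq1$. Then $\S(M)$ is generated over $\S(\partial M)$ by an explicit set of at most $2^{2g}\prod_{i=1}^n q_i$ links.
\end{thmA}

Detcherry also made a stronger prediction.

\begin{conj}[Strong finiteness conjecture \cite{Det}]\label{conj_strong}
For every compact oriented 3-manifold $M$, one can write $\S(M)=F_1+\dots+F_k$, where $F_i$ is a finitely generated module over the skein algebra of an essential subsurface $\Sigma_i\subset\partial M$ with $\dim H_1(\Sigma_i;\Q)=\frac12\dim H_1(\partial M;\Q)$.
\end{conj}

This is verified in \cite[Theorem 4.2]{AF} when $b=1$ and every $q_i=1$. Combining our proof with an argument from \cite{Det} gives it for arbitrary $q_i$.

\begin{thmB}
Conjecture \ref{conj_strong} holds for every $M(g;1,\{(q_i,p_i)\}_{i=1}^n)$.
\end{thmB}

The proof of Theorem \ref{thm_main} runs as follows. Let $Q$ be the quotient of $\S(M)$ by the submodule that our links generate, and let $\lambda$ be a fiber in $\partial M$. A diagram that meets an arc $m$ times is, up to simpler diagrams, an eigenvector of $\lambda^2$ with eigenvalue $(A^m+A^{-m})^2$. It follows that $Q$ is a sum of generalized eigenspaces with $m\geq2$. Pushing one strand across the boundary changes $m$ to $m-2$. So no least $m$ can occur, and $Q=0$.

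The local relations we use are known. They are written in the arrowed diagrams of Dabkowski and Mroczkowski \cite{DM}, and we indicate their sources below. The idea of killing a diagram with two coprime polynomials in an arrow-adding operator is due to Detcherry and Wolff \cite{DW}, and it also drives \cite{AF}. Filtering by intersections with annuli, so that a boundary curve acts by twists up to lower terms, appears in \cite[Lemma 3.3]{BD}. What we add is the least-eigenvalue argument. It does not matter to this argument how complicated the pushed diagram is. As a result we need no dual graphs, no pants or sausage decompositions, no mapping class groups and no slides over exceptional fibers, and the planar and non-planar cases are treated together. No result of the papers above is assumed in the proof of Theorem \ref{thm_main}.

\textbf{Outline of the work.}
Section \ref{section_prelims} derives the relations we need from (K1). Section \ref{section_generators} describes the generators, and Section \ref{section_proofs} proves the two theorems.

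\section{Preliminaries}\label{section_prelims}

Fix $M=M(g;b,\{(q_i,p_i)\}_{i=1}^n)$ with $b\geq1$. The torus $\partial_N\times S^1$ is a component of $\partial M$, and $\lambda\in\S(\partial M)$ denotes a fiber on this torus. Fibers are framed by nearby fibers. For $k\geq0$ put
\[\theta_k=(A^k+A^{-k})^2.\]
These scalars are pairwise distinct.

Every link in $M$ can be isotoped into $\Sigma\times S^1$, where it is described by an \textbf{arrowed diagram} \cite{DM}. Write $S^1=[0,1]/(0\sim1)$, draw the link on $\Sigma$ as seen from above, and mark each passage through $\Sigma\times\{0\}$ with an arrow pointing in the direction in which the link rises. The framing is the push-off in the $\Sigma$ direction. Adjacent opposite arrows cancel. A rising strand is at the top just before an arrow and at the bottom just after it, so there is an isotopy
\begin{equation}\label{eqn_slide}
\dg{\Xo\arr{.6,.6}{45}}=\dg{\Xu\arr{-.6,-.6}{45}}.
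\end{equation}
A diagram is \textbf{simple} if it has no crossings; trivial circles are allowed. By (K1), simple diagrams span $\S(M)$.

A point on a simple diagram and a direction along its strand determine an \textbf{arrow operator} $t$, which adds one arrow there. Its inverse adds the opposite arrow. These operators commute. They act on formal linear combinations of diagrams with the same underlying curves, and not on $\S(M)$. Thus, for a Laurent polynomial $h$, the expression $h(t)D$ is first expanded and then read in $\S(M)$. Each identity below holds whatever arrows the diagram carries, so it remains true with $h(t)D$ in place of $D$.

\subsection{Relations between skeins}

The first two lemmas each come from resolving one crossing, and the other two are deduced from them. We use compass directions for local pictures in $\Sigma$.

\begin{lem}\label{lem_fiber}
Let $t$ add a northward arrow to a strand of a simple diagram $D$. The union of $D$ with a fiber just west of this strand equals $(At+A^{-1}t^{-1})D$. The union with a fiber just east of it equals $(A^{-1}t+At^{-1})D$.
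\end{lem}
\begin{proof}
Project to the vertical annulus over a short piece of the strand, and look from the west. All framings are normal to this annulus. The western fiber passes once in front of the strand. The $A$-smoothing turns the northbound strand upward and once around $S^1$, giving $tD$, and the other smoothing gives $t^{-1}D$. The eastern fiber passes behind the strand, which exchanges the two coefficients.
\end{proof}

\begin{lem}[compare {\cite[Lemma 3.11]{DW}}]\label{lem_square}
For diagrams that agree outside a square,
\[
A\dg{\Vs\arr{.5,0}{90}}-A^{-1}\dg{\Vs\arr{-.5,0}{90}}
=A\dg{\Hs\arr{0,-.5}{0}}-A^{-1}\dg{\Hs\arr{0,.5}{0}}.
\]
\end{lem}
\begin{proof}
Apply (K1) to both sides of Equation \eqref{eqn_slide} and rearrange.
\end{proof}

For the rest of this section, let $a\subset\Sigma$ be a properly embedded arc with both ends on $\partial_N$, and let $D$ be a simple diagram meeting $a$ transversely in $m\geq1$ points. Draw $a$ from west to east. Let $t_j$ add a northward arrow at the $j$-th point, and put $t=t_1$. We can slide $\lambda$ along $a$ from either end, so Lemma \ref{lem_fiber} gives
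\begin{equation}\label{eqn_ends}
\lambda\cdot D=(At+A^{-1}t^{-1})D=(A^{-1}t_m+At_m^{-1})D.
\end{equation}
Surgery along the subarc of $a$ between two consecutive points of $D$ produces curves that meet $a$ in $m-2$ points. Let $L\subset\S(M)$ be the span of these $m-1$ surgered diagrams, with all possible arrows on them. In particular, $L=0$ if $m=1$.

\begin{lem}\label{lem_arc}
If $h(t)$ is a Laurent polynomial in $t^2$, then $h(t)D\equiv h(A^{m-1})D$ modulo $L$. In particular, $\lambda^2\cdot D\equiv\theta_mD$ modulo $L$.
\end{lem}
\begin{proof}
Consider the Laurent polynomials in $t_1,\dots,t_m$ that send $D$ into $L$ for every choice of arrows on $D$. They form an ideal $I$. By Lemma \ref{lem_square}, $I$ contains $At_{j+1}-A^{-1}t_j$ for $1\leq j<m$, so $t_m\equiv A^{2-2m}t$ modulo $I$. By Equation \eqref{eqn_ends}, $I$ then contains
\[
At+A^{-1}t^{-1}-A^{1-2m}t-A^{2m-1}t^{-1}=A(1-A^{-2m})\,t^{-1}\,(t^2-A^{2m-2}).
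\]
Hence $t^2\equiv A^{2m-2}$ modulo $I$, which gives the first claim. For the second, take $h(t)=(At+A^{-1}t^{-1})^2$.
\end{proof}

Now picture $\partial_N$ as a small hole at the western end of $a$, so that the first strand passes just east of it. Let $D'$ be the simple diagram in which this strand passes west of the hole instead (Figure \ref{fig_push}). On $D'$, the operator $t$ still adds a northward arrow to this strand. Let $\mu_0,\mu_1\in\S(\partial M)$ be a circle around the hole with no arrow and with one clockwise arrow, respectively.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.7,thick]
\begin{scope}
\hole\draw(0,-1.5)..controls(1.1,-.6)and(1.1,.6)..(0,1.5);
\draw[thin,dashed](.3,0)--(1.7,0) node[right]{$a$};
\node at (0,-2.1){$D$};
\end{scope}
\begin{scope}[xshift=4.7cm]
\hole\draw(0,-1.5)..controls(-1.1,-.6)and(-1.1,.6)..(0,1.5);
\node at (0,-2.1){$D'$};
\end{scope}
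\begin{scope}[xshift=9cm]
\hole\draw(0,0)circle(.7);
\draw[rounded corners=3pt](0,-1.5)--(-1.3,-1)--(-1.3,1)--(0,1.5);
\node at (0,-2.1){$\mu_0\cdot D'$};
\end{scope}
\begin{scope}[xshift=13.5cm]
\hole
\draw[rounded corners=3pt](0,-1.5)--(-1.3,-1)--(-1.3,-.296)--(-.634,-.296);
\draw(-.634,-.296) arc (205:515:.7);
\draw[rounded corners=3pt](-.634,.296)--(-1.3,.296)--(-1.3,1)--(0,1.5);
\node at (0,-2.1){$D$};
\end{scope}
\end{tikzpicture}
\caption{The shaded hole is $\partial_N$. One surgery turns $\mu_0\cdot D'$ back into $D$.}
\label{fig_push}
\end{figure}

\begin{lem}[compare {\cite[Proposition 3.5]{DW} and \cite[Lemma 2.3]{AF}}]\label{lem_push}
We have
\begin{align}
\lambda\cdot D'&=(A^{-1}t+At^{-1})D',\label{eqn_push1}\\
(At-A^{-1}t^{-1})D&=A\,\mu_1\cdot D'-A^{-1}\mu_0\cdot tD'.\label{eqn_push2}
\end{align}
\end{lem}
\begin{proof}
In $D'$ the hole lies east of the strand, so Lemma \ref{lem_fiber} gives \eqref{eqn_push1}. Next, apply Lemma \ref{lem_square} to $\mu_0\cdot D'$, with the western arc on the strand and the eastern arc on $\mu_0$. The left side of that lemma is the right side of \eqref{eqn_push2}. The surgered diagram is isotopic to $D$. Its strand runs east along the southern arc of the square, around the hole, and west along the northern arc. So the two eastward arrows are $t$ and $t^{-1}$, in this order, and we obtain the left side of \eqref{eqn_push2}.
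\end{proof}

\section{Seifert Fibered Spaces}\label{section_SFS}

We can now prove the two results. The set $\B$ is given in Definition \ref{defn_B}.

\begin{thm}\label{thm_main}
Let $M=M(g;b,\{(q_i,p_i)\}_{i=1}^n)$ with $b\geq1$. Then $\S(M)$ is generated over $\S(\partial M)$ by the set $\B$, which has at most $2^{2g}\prod_{i=1}^n q_i$ elements.
\end{thm}

\begin{thm}\label{thm_strong}
Conjecture \ref{conj_strong} holds for every $M(g;1,\{(q_i,p_i)\}_{i=1}^n)$.
\end{thm}

\subsection{A generating set for \texorpdfstring{$\S(M)$}{S(M)}}\label{section_generators}

We fix disjoint \textbf{cutting arcs} in $\Sigma$, all with both ends on $\partial_N$. For each $i<N$, take an arc that cuts off an annulus $E_i$ containing $\partial_i$. What remains is a surface $\Sigma_0$ of genus $g$ with connected boundary. Cut it into a disk with $2g$ more arcs, and add diagonals until every disk has at most three sides. Here a \emph{side} is a copy of a cutting arc; consecutive sides are separated by segments of $\partial_N$. From now on diagrams are transverse to the cutting arcs. The \textbf{weight} of a diagram is its total number of intersections with them.

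Call a multicurve $\gamma$, possibly empty and without arrows, \textbf{thin} if it meets each cutting arc at most once and each of its components meets some cutting arc. Such a $\gamma$ misses the separating arcs, so it lies in $\Sigma_0$. It has an even number of points, at most three, on the boundary of each disk. So it meets each disk in nothing or in one chord joining two different sides. Hence $\gamma$ is determined up to isotopy in $\Sigma_0$ by the set of arcs it meets, and this set is determined by $[\gamma]\in H_1(\Sigma_0;\Z/2\Z)$. The set $\F$ of isotopy classes of thin multicurves therefore has at most $2^{2g}$ elements.

For $i\leq n$, the union of $E_i\times S^1$ with the $i$-th filling is a solid torus $V_i$, around which a regular fiber winds $q_i$ times. Let $z_i$ be its core, with any framing. Powers of a framed knot denote parallel copies.

\begin{defn}\label{defn_B}
$\B=\{\gamma\cup z_1^{k_1}\cup\dots\cup z_n^{k_n}\ :\ \gamma\in\F,\ 0\leq k_i<q_i\}$.
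\end{defn}

The exceptional fibers enter the proof only through the following standard fact.

\begin{lem}\label{lem_torus}
Let $V$ be a solid torus with framed core $z$, and let $\lambda\subset\partial V$ be a simple closed curve winding $q\geq1$ times around $V$. Then the links $\lambda^j\cdot z^k$ with $j\geq0$ and $0\leq k<q$ span $\S(V)$.
\end{lem}
\begin{proof}
View $V$ as a thickened annulus. By (K1) and (K2), the powers $z^d$ span $\S(V)$. Write $d=jq+k$ with $0\leq k<q$. Up to a framing factor, which is a power of $-A^3$, the link $\lambda^j\cdot z^k$ is a closed braid on $d$ strands. Smoothing all its crossings along the braid gives $z^d$. Every other state meets some radius of the annulus in only $d-2$ points. Thus $\lambda^j\cdot z^k$ is $\pm A^rz^d$, for some $r$, plus lower powers of $z$. The lemma follows by induction on $d$.
\end{proof}

Let $\P\subset\S(\partial M)$ be the subalgebra generated by $\lambda$ and the skein algebras of the tori $\partial_i\times S^1$ with $n<i<N$. Write $\P\B$ for the $\P$-submodule of $\S(M)$ generated by $\B$.

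\begin{prop}\label{prop_thin}
A simple diagram $D$ that meets each cutting arc at most once lies in $\P\B$.
\end{prop}
\begin{proof}
The components of $D$ that meet the cutting arcs form a thin multicurve $\gamma$ carrying some arrows. For each component of $\gamma$, apply Lemma \ref{lem_arc} to an arc that it meets. Since $m=1$, we get $t^2D=D$ for every choice of arrows, and Equation \eqref{eqn_ends} gives $t^{\pm1}D=(A+A^{-1})^{-1}\lambda\cdot D$. So we may assume that $\gamma$ has no arrows.

The cutting arcs and $\gamma$ divide $\Sigma$ into the annuli $E_i$ and some disks, and each of these regions contains a segment of $\partial_N$. Every other component of $D$ lies in one region. The components in $E_i$ with $i>n$ lie in a collar of $\partial_i\times S^1$, so they contribute a coefficient in $\P$. Over each remaining region there is a solid torus, either $V_i$ or $(\text{disk})\times S^1$, whose boundary contains a fiber of $\partial_N\times S^1$. Apply Lemma \ref{lem_torus} in each of them, with $q=q_i$ or $q=1$. This leaves only powers of $\lambda$ and the links $z_i^{k_i}$ with $k_i<q_i$.
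\end{proof}

\begin{prop}\label{prop_torsion}
For every $x\in\S(M)$ there is a polynomial $f(X)$, a product of factors $X-\theta_k$ with $k\geq2$, such that $f(\lambda^2)\cdot x\in\P\B$.
\end{prop}
\begin{proof}
The elements $x$ with this property form a subspace, so we may take $x$ to be a simple diagram $D$ and induct on its weight. If $D$ meets each cutting arc at most once, Proposition \ref{prop_thin} lets us take $f=1$. Otherwise $D$ meets some cutting arc $k\geq2$ times. Then $(\lambda^2-\theta_k)\cdot D$ is a combination of simple diagrams of smaller weight, by Lemma \ref{lem_arc}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_strong}}\label{section_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $Q$ be the quotient of $\S(M)$ by the $\S(\partial M)$-submodule generated by $\B$. By Proposition \ref{prop_torsion},
\[Q=\bigoplus_{k\geq2}Q_k,\]
where $Q_k$ is the generalized eigenspace of $\lambda^2$ for the eigenvalue $\theta_k$. Suppose that $Q\neq0$. Let $m\geq2$ be the least index with $Q_m\neq0$, and let $\pi:\S(M)\to Q\to Q_m$ be the projection, which commutes with $\lambda^2$. Choose a simple diagram $D$ of least weight with $\pi(D)\neq0$.

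By Proposition \ref{prop_thin}, $D$ meets some cutting arc $a$ in $k\geq2$ points. Define $t$, $L$ and $D'$ from $D$ and $a$ as in Section \ref{section_prelims}. The choice of $D$ gives $\pi(L)=0$, so $\lambda^2\cdot\pi(D)=\theta_k\pi(D)$ by Lemma \ref{lem_arc}. As $\pi(D)$ is a non-zero element of $Q_m$, this forces $k=m$.

Since $Q=\bigoplus_{j\geq m}Q_j$, there is a product $f(X)$ of factors $X-\theta_j$, all with $j\geq m$, such that $f(\lambda^2)$ kills the images of $tD'$ and $t^2D'$ in $Q$. Multiply Equation \eqref{eqn_push2} by $t\,f\big((A^{-1}t+At^{-1})^2\big)$ and use Equation \eqref{eqn_push1} on the right side:
\[
(At^2-A^{-1})\,f\big((A^{-1}t+At^{-1})^2\big)D
=A\,\mu_1f(\lambda^2)\cdot tD'-A^{-1}\mu_0f(\lambda^2)\cdot t^2D'.
\]
The right side vanishes in $Q$. The coefficient of $D$ on the left is a Laurent polynomial in $t^2$, so after applying $\pi$ we may set $t=A^{m-1}$ in it, by Lemma \ref{lem_arc}. We get
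\[
(A^{2m-1}-A^{-1})\,f(\theta_{m-2})\,\pi(D)=0.
\]
But $0\leq m-2<m$, so $\theta_{m-2}$ is not a root of $f$. Hence $\pi(D)=0$, a contradiction.
\end{proof}

\begin{remark}
The only scalars we inverted are $A$, divisors of the elements $1-A^{2k}$ with $k\geq1$, and the differences $\theta_k-\theta_l=(A^{k+l}-A^{-k-l})(A^{k-l}-A^{l-k})$ with $k>l\geq0$. So the same proof works over any commutative ring in which $A$ and all the $1-A^{2k}$ are units, which is the generality noted in \cite{AF}.
\end{remark}

For the second theorem we use the description of the skein algebra of a torus by Frohman and Gelca \cite{FG}. It has a basis $e_v=e_{-v}$ indexed by $v\in\Z^2/\pm1$, where $e_v$ is the simple closed curve of class $v$ when $v$ is primitive, and
\begin{equation}\label{eqn_FG}
e_ve_w=A^{\det(v,w)}e_{v+w}+A^{-\det(v,w)}e_{v-w}.
\end{equation}
Given Theorem \ref{thm_main} and Proposition \ref{prop_torsion}, what follows is Detcherry's Newton polygon argument \cite[Section 4]{Det}.

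\begin{proof}[Proof of Theorem \ref{thm_strong}]
Here $\P=\Q(A)[\lambda]$. Choose coordinates with $\lambda=e_{(0,1)}$. By Theorem \ref{thm_main}, it suffices to show that for each $x\in\B$ the space $F_x=\S(\partial M)\cdot x$ is finitely generated over the skein algebra of an essential annulus.

By Proposition \ref{prop_torsion}, $\S(M)$ has finite rank over $\Q(A)[\lambda]$. So $x$ is killed by a finite sum $y=\sum_{r\geq1}f_r(\lambda)e_{(r,0)}$ with some $f_r\neq0$. By Equation \eqref{eqn_FG} the coefficient of $e_{(r,\deg f_r)}$ in $y$ is then non-zero, so $y\neq0$. Write $y=\sum_{w\in W}c_we_w$ with $W=-W\subset\Z^2$ finite and $c_w=c_{-w}\neq0$. Expanding $e_vy\cdot x=0$ gives
\begin{equation}\label{eqn_band}
\sum_{w\in W}c_wA^{\det(v,w)}\,e_{v+w}\cdot x=0\qquad\text{for all }v\in\Z^2.
\end{equation}
Choose a primitive $\sigma\in\Z^2$ such that $\ell=\det(\sigma,\cdot)$ is injective on $W$, and let $C=\ell(w_0)$ be its maximum on $W$. If $\ell(u)>C$, then Equation \eqref{eqn_band} with $v=u-w_0$ expresses $e_u\cdot x$ through elements $e_{u'}\cdot x$ with $-C<\ell(u')<\ell(u)$. Since $e_u=e_{-u}$, the elements $e_u\cdot x$ with $|\ell(u)|\leq C$ span $F_x$. These $u$ lie on finitely many lines parallel to $\sigma$. By Equation \eqref{eqn_FG}, the elements on each line are generated over $\Q(A)[e_\sigma]$ by two consecutive ones. Thus $F_x$ is finitely generated over $\Q(A)[e_\sigma]$, the skein algebra of an annulus of slope $\sigma$.
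\end{proof}

\end{document}
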